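\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\title{A min--max formula for hitting times in Loewner's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margarint and Mesikepp proved that, for simple curves, uniform convergence of
Loewner drivers implies convergence of hitting times and of conformal weldings,
and that the inverse hitting times are $1$-Lipschitz in the driver. We give a
short proof from an explicit formula for the inverse hitting time, in which the
driver appears only as a summand. The formula also gives a modulus of
continuity that they asked for. Their converse theorem for constant drivers
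follows from one application of H\"older's inequality.
\end{abstract}

\section{Introduction}

Let $0<T\le\infty$ and $I=[0,T]$, read as $[0,\infty)$ if $T=\infty$.
A \emph{driver} is a continuous function $\xi:I\to\R$. Its upward Loewner flow is
\begin{equation}\label{up}
  \partial_t h_t(x)=\frac{-2}{h_t(x)-\xi(t)},\qquad h_0(x)=x.
\end{equation}
For real $x$, the \emph{hitting time} $\tau_\xi(x)$ is the first time at which
$h_t(x)$ meets $\xi(t)$. It is $0$ for $x=\xi(0)$, and $\infty$ if they never
meet. Put $J_\xi=\{x:\tau_\xi(x)<\infty\}$. We write $\|\cdot\|$ for the
supremum norm on $I$ and $\omega_f$ for the modulus of continuity of $f$.
We drop the subscript $\xi$ when the driver is fixed.

A driver is \emph{simple} if it generates simple curves. That is, for each
$t>0$ in $I$, the reversal $\lambda(r)=\xi(t-r)$ is the driving function of a
simple arc $\gamma[0,t]$ with $\gamma(0)=\lambda(0)$ and $\gamma(0,t]$ in the
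upper half-plane $\HH$. As usual \cite[\S4.1]{La}, this means that the solution of
\begin{equation}\label{down}
  \partial_r g_r(z)=\frac{2}{g_r(z)-\lambda(r)},\qquad g_0(z)=z
\end{equation}
maps $\HH\setminus\gamma(0,r]$ conformally onto $\HH$, with
$g_r(z)\to\lambda(r)$ as $z\to\gamma(r)$. For finite $T$ it is enough to require
this at $t=T$, since $g_{T-t}$ maps the rest of that arc to the arc for time
$t$. Thus the simple drivers form the class $S([0,T])$ of \cite{MM}.

\begin{theorem}\label{main}
Let $\xi,\eta,\xi_n$ be simple drivers on $I$.
\begin{enumerate}
\item[(a)] The set $J_\xi$ is an interval, and $\tau_\xi$ maps each of
$J_\xi\cap(-\infty,\xi(0)]$ and $J_\xi\cap[\xi(0),\infty)$ homeomorphically onto
$I$. Call the inverses $a_\xi$ and $b_\xi$. The \emph{welding} $\varphi_\xi$ is
the continuous involution of $J_\xi$ that exchanges $a_\xi(t)$ and $b_\xi(t)$.
\item[(b)] Both $\|a_\xi-a_\eta\|$ and $\|b_\xi-b_\eta\|$ are at most
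$\|\xi-\eta\|$.
\item[(c)] If $\|\xi_n-\xi\|\to0$, then the endpoints of $J_{\xi_n}$ converge to
those of $J_\xi$, and $\tau_{\xi_n}\to\tau_\xi$ and
$\varphi_{\xi_n}\to\varphi_\xi$ uniformly on compact subsets of the interior of
$J_\xi$. In particular, $\tau_\xi(x)$ and $\varphi_\xi(x)$ are jointly continuous
in $(x,\xi)$ wherever $x$ is interior to $J_\xi$.
\item[(d)] Both $\omega_{a_\xi}(\varepsilon)$ and $\omega_{b_\xi}(\varepsilon)$
are at most $\omega_\xi(\varepsilon)+2\sqrt\varepsilon$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Parts (a)--(c) are the main result of Margarint and Mesikepp
\cite[Lemma 3.1, Theorems 3.4, 3.8 and 4.2]{MM}. Earlier, Lind \cite{Li} had
constructed the welding for drivers with H\"older-$\frac12$ seminorm below $4$,
and Schlei\ss inger \cite[\S2]{Sc} had related its existence for general drivers
to the real solutions of \eqref{down}. Beliaev, Margarint and Shekhar \cite{BMS}
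had proved continuity in $\kappa\in[0,4]$ for the drivers $\sqrt\kappa B$.

The simplest proof of (a)--(c) that I know of is the one in \cite{MM}. It proves
(a) by following prime ends under the flow. It then translates and orders the
flows of two drivers to reprove a lemma of Tran and Yuan \cite[Lemma 5.1]{TY},
and turns that lemma into two-sided bounds on hitting times. Convergence of
hitting times follows by treating separately the points near $\xi(0)$, the
other interior points, and the endpoints. Another comparison of flows, together
with the expansion of intervals, gives (b). These results are then combined to
treat weldings.

\paragraph{What is new.}
Our proof rests on the formula
\begin{equation}\label{formula}
  \boxed{\;b_\xi(t)=\inf_{u>0}\ \max_{0\le s\le t}
  \Big(\xi(s)+u(s)+\int_0^s\frac{2\,dr}{u(r)}\Big),\;}
\end{equation}
where $u$ runs over the positive continuous functions on $[0,t]$. The test
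functions do not depend on the driver. So (b) holds by inspection, (c) follows
directly from (a) and (b), and the flows of two different drivers are never
compared. One choice of test function gives (d), which is the control asked for
in \cite[Remark 4.4]{MM}.

Section~\ref{sec:proof} is the complete proof of Theorem~\ref{main}.
Sections~\ref{sec:converse} and~\ref{sec:examples} give short proofs of all the
other results in the list (i)--(vi) of \cite[\S1.2]{MM}. We do not revisit the
application to energy minimizers. To my knowledge, formula \eqref{formula},
part (d) and the inequality of Theorem~\ref{cubic} are new.

The idea behind \eqref{formula} is Perron's: take an infimum over barriers.
A comparison lemma for the integrated equation appears in \cite[Lemma 3.1]{BMS},
and Zhang and Zinsmeister \cite[\S2.2]{ZZ} also express the driver in terms of a
real solution. No result of these papers or of \cite{MM} is assumed below.

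\section{Proof of Theorem~\ref{main}}\label{sec:proof}

For a positive continuous function $u$, write
\[
  A_u(s)=u(s)+\int_0^s\frac{2\,dr}{u(r)}.
\]
For $y>\xi(0)$, let $U_y(s)=h_s(y)-\xi(s)$ be the gap between the solution and
the driver. It is positive before time $\tau(y)$, and tends to $0$ at that time
if $\tau(y)<\infty$. Integrating \eqref{up} gives
\begin{equation}\label{gap}
  y=\xi(s)+A_{U_y}(s)\qquad(s<\tau(y)).
\end{equation}
For any driver, we now \emph{define} $b=b_\xi$ by \eqref{formula}, so that
$b(t)=\inf_u\max_{[0,t]}(\xi+A_u)$. Clearly $b$ is nondecreasing and
$b(0)=\xi(0)$. We also define $a_\xi=-b_{-\xi}$. By reflection, each statement
about $b$ has a mirror image for $a$.

\begin{lemma}\label{threshold}
For any driver, $y\ge\xi(0)$ and $t\in I$, we have $\tau(y)>t$ if and only if
$y>b(t)$.
\end{lemma}

\begin{proof}
If $\tau(y)>t$, then $\tau(y')>t$ for some $y'\in(\xi(0),y)$, by continuous
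dependence on the initial value. Taking $u=U_{y'}$ gives $b(t)\le y'<y$.

Conversely, let $y>b(t)$ and choose $u$ with $\xi+A_u<y$ on $[0,t]$. Then
$U_y(0)>u(0)$. If $\tau(y)\le t$, there is a first time $s<\tau(y)$ with
$U_y(s)=u(s)$. As $U_y\ge u$ on $[0,s]$, we get the contradiction
$y=\xi(s)+A_{U_y}(s)\le\xi(s)+A_u(s)<y$.
\end{proof}

\begin{lemma}\label{modulus}
For any driver and $s<t$ in $I$,
\[
  0\le b(t)-b(s)\le\max_{[s,t]}\xi-\xi(s)+2\sqrt{t-s}.
\]
\end{lemma}

\begin{proof}
Given $u$ on $[0,s]$, put $v(r)=u(r)+2\sqrt{t-s}$ on $[0,s]$ and
$v(r)=u(s)+2\sqrt{t-r}$ on $[s,t]$. For $r\le s$ we have
$A_v(r)\le A_u(r)+2\sqrt{t-s}$. For $r\ge s$,
\[
  A_v(r)\le A_u(s)+2\sqrt{t-r}+\int_s^r\frac{dq}{\sqrt{t-q}}
  =A_u(s)+2\sqrt{t-s}.
\]
Add $\xi(r)$, maximize over $r$, and take the infimum over $u$.
\end{proof}

Simplicity is needed only in the next lemma. It enters through the textbook
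fact that the downward flow of a simple arc swallows no real point except its
base (see \cite{BN}). We include a proof of this fact.

\begin{lemma}\label{strict}
If $\xi$ is simple, then $b$ is strictly increasing.
\end{lemma}

\begin{proof}
Fix $t>0$. By the fact just mentioned, the solution of \eqref{down} from any
$p>\xi(t)$ stays above $\lambda$ on $[0,t]$. Reversed in time, it is a solution
of \eqref{up} that stays above $\xi$ and ends at $p$. So, by
Lemma~\ref{threshold}, $y\mapsto U_y(t)$ maps $(b(t),\infty)$ onto $(0,\infty)$.
This map is increasing because solutions do not cross. Hence
$U_y(t)\downarrow0$ as $y\downarrow b(t)$, for every $t>0$.

If $b$ had a constant value $c$ on some $[s,t]$ with $s<t$, monotone convergence
would give $\int_s^t 2\,dr/U_y(r)\to\infty$ as $y\downarrow c$. But by
\eqref{gap} this integral is at most $y-\xi(t)$.
\end{proof}

\begin{proof}[Proof of the fact]
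Suppose the real solution $p(r)$ of \eqref{down} from $p\ne\gamma(0)$ first meets
$\lambda$ at time $\rho\le t$. Take a disc $D$ centered at $p$ whose closure
misses $\gamma$. Since $0<\operatorname{Im}g_r(z)\le\operatorname{Im}z$ on
$D\cap\HH$, the maps $g_r$ extend by Schwarz reflection to a normal family on
$D$. As $r\uparrow\rho$ they converge to $g_\rho$ on $D\cap\HH$, and hence on
$D$. For $r<\rho$, continuous dependence gives $g_r(p)=p(r)$. Thus
$g_\rho(p)=\lambda(\rho)$, and $g_\rho(D)$ is a neighborhood of $\lambda(\rho)$.
Points near the tip $\gamma(\rho)$ lie outside $D$, but $g_\rho$ maps them into
$g_\rho(D)\cap\HH=g_\rho(D\cap\HH)$. This contradicts injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{modulus} and~\ref{strict}, $b$ is continuous and strictly
increasing. Lemma~\ref{threshold} then shows that $\tau(b(t))=t$, and that
$\tau=\infty$ to the right of the interval $b(I)$. With the mirror statements
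for $a$, this proves (a) and identifies $a$ and $b$ as the inverse hitting times.

Replacing $\xi$ by $\eta$ changes each maximum in \eqref{formula} by at most
$\delta=\|\xi-\eta\|$. This proves (b). Part (d) follows from
Lemma~\ref{modulus}.

For (c), let $x\in J_\eta$, say $x=b_\eta(t)$, and put $x'=b_\xi(t)$.
(If $x=a_\eta(t)$, put $x'=a_\xi(t)$.) By (b),
\begin{equation}\label{match}
  |x-x'|\le\delta,\qquad \tau_\eta(x)=\tau_\xi(x'),\qquad
  |\varphi_\eta(x)-\varphi_\xi(x')|\le\delta.
\end{equation}
Now take $\eta=\xi_n$. The endpoints $\inf a_{\xi_n}$ and $\sup b_{\xi_n}$
converge in $[-\infty,\infty]$ to those of $J_\xi$, by (b). So a compact set $K$
in the interior of $J_\xi$ lies in $J_{\xi_n}$ for large $n$. Since $\tau_\xi$
and $\varphi_\xi$ are uniformly continuous on a neighborhood of $K$,
\eqref{match} gives uniform convergence on $K$.
\end{proof}

Note that \eqref{match} gives bounds on the whole common domain
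$J_\xi\cap J_\eta$, endpoints included:
\[
  |\tau_\eta-\tau_\xi|\le\omega_{\tau_\xi}(\delta),\qquad
  |\varphi_\eta-\varphi_\xi|\le\delta+\omega_{\varphi_\xi}(\delta).
\]

\section{From hitting times to weldings and drivers}\label{sec:converse}

The constant driver $c$ has $\tau(x)=(x-c)^2/4$. By \cite[Theorem 3.12]{MM}, the
map $\tau\mapsto\xi$ is well defined and continuous at this hitting time
function. The proof there uses a two-case estimate on the time the driver
spends away from the middle of the welded pair, followed by an Arzel\`a--Ascoli
argument. The following inequality replaces both steps.

\begin{theorem}\label{cubic}
Let $\xi$ be any driver. Suppose $x<\xi(0)<y$ and $\tau(x)=\tau(y)=t<\infty$,
and put $L=y-x$. Then
\[
  \Big|\xi(t)-\frac{x+y}2\Big|^3\le\frac L4\,(L^2-16t).
\]
\end{theorem}

\begin{proof}
For $s<t$, put $U=h_s(y)-\xi(s)$ and $V=\xi(s)-h_s(x)$, and
\[
  \ell=U+V,\qquad m=\frac{h_s(x)+h_s(y)}2,\qquad
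  \theta=\frac{U-V}{\ell}\in(-1,1).
\]
By \eqref{up}, $d\ell/ds=-2\ell/(UV)$ and $dm/ds=(U-V)/(UV)$. The length $\ell$
decreases from $L$ to $0$, while $m$ goes from $(x+y)/2$ to $\xi(t)$. Using
$\ell$ as the variable, we have $dm/d\ell=-\theta/2$ and
$ds/d\ell=-\ell(1-\theta^2)/8$. Therefore
\[
  \xi(t)-\frac{x+y}2=\frac12\int_0^L\theta\,d\ell,\qquad
  L^2-16t=2\int_0^L\theta^2\ell\,d\ell.
\]
(The second identity is a form of \cite[Lemma 3.10]{MM}.) Since
$|\theta|^3\le\theta^2$, H\"older's inequality gives
\[
  \Big(\int_0^L|\theta|\,d\ell\Big)^3
  \le\int_0^L|\theta|^3\ell\,d\ell\;\Big(\int_0^L\frac{d\ell}{\sqrt\ell}\Big)^2
  \le\frac{L^2-16t}{2}\cdot4L.
\]
Divide by $8$.
\end{proof}

The next corollary contains \cite[Theorem 3.12 and Lemma 4.1]{MM}. It needs no
normalization of $\xi_n(0)$.

\begin{corollary}
\begin{enumerate}
\item[(a)] If a driver has $\tau(x)=(x-c)^2/4$ for $|x-c|\le R$, then it equals
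$c$ on $[0,R^2/4]$.
\item[(b)] Let $\xi$ and $\xi_n$ be simple drivers on $[0,T]$ and $[0,T_n]$, and
suppose $\tau_{\xi_n}\to\tau_\xi$ pointwise in the interior of $J_\xi$. Then
$\varphi_{\xi_n}\to\varphi_\xi$ uniformly on compact subsets of that interior.
If $\xi$ is constant, then also $\xi_n\to\xi$ uniformly on $[0,T']$ for every
$T'<T$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since $\tau(c)=0$, we have $\xi(0)=c$. Apply Theorem~\ref{cubic} to the
points $c\pm2\sqrt t$.

(b) Write $a_n,b_n,\tau_n,\varphi_n$ for the objects belonging to $\xi_n$, and
fix $0<t<T$. Some interior point of $J_\xi$ has $t<\tau<\infty$, so $T_n>t$ for
large $n$. The interval $[a_n(t),b_n(t)]=\{\tau_n\le t\}$ eventually contains any
given point with $\tau<t$. It eventually omits any given interior point of
$J_\xi$ with $\tau>t$. Hence $a_n(t)\to a(t)$ and $b_n(t)\to b(t)$. This extends
to $t=0$, because $a_n(t)\le\xi_n(0)\le b_n(t)$ for all $t$.

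Monotone functions that converge pointwise to a continuous function on a compact
interval converge uniformly, as one sees on a fine finite grid. So $a_n\to a$
and $b_n\to b$ uniformly on each $[0,T']$. For interior $x$, it follows that
\[
  \varphi_n(x)=a_n(\tau_n(x))+b_n(\tau_n(x))-x\longrightarrow\varphi(x).
\]
The convergence is locally uniform, again by monotonicity. Finally, if
$\xi\equiv c$, then $(a_n+b_n)/2\to c$ and $b_n(t)-a_n(t)\to4\sqrt t$ uniformly
on $[0,T']$. Theorem~\ref{cubic} then gives $\xi_n\to c$ uniformly there.
\end{proof}

\section{Sharpness}\label{sec:examples}

The negative results of \cite{MM} can also be read off from \eqref{formula},
without solving any differential equation. Put $M^\pm(t)=\max_{[0,t]}(\pm\xi)$.
The formula and Lemma~\ref{modulus} with $s=0$ give
\begin{equation}\label{running}
  0\le b(t)-M^+(t)\le2\sqrt t,\qquad 0\le-a(t)-M^-(t)\le2\sqrt t.
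\end{equation}
All drivers below start at $0$ and are piecewise linear. They are simple by the
theorem of Marshall--Rohde and Lind \cite{MR,Li}: a driver whose
H\"older-$\frac12$ seminorm is locally less than $4$ generates a simple curve.

\paragraph{The Lipschitz constant $1$ is optimal \cite[Theorem 3.8]{MM}.}
Take $\xi=0$ and $\eta(t)=\min(t/\varepsilon,1)$ with $\varepsilon$ small. Then
$\|\xi-\eta\|=1$, while \eqref{running} gives
$b_\eta(\varepsilon)-b_\xi(\varepsilon)\ge1-2\sqrt\varepsilon$.

\paragraph{Neither $\xi\mapsto\tau$ nor $\xi\mapsto\varphi$ is uniformly
continuous \cite[Lemmas 3.6, 4.5]{MM}.}
For $n\ge5$, let $\xi$ interpolate linearly between the points
\[
  (0,0),\qquad (n^{-2},\,1-4/n),\qquad (1,-n),\qquad (2,1).
\]
Define $\eta$ by raising the second point to $(n^{-2},1)$, so that
$\|\xi-\eta\|=4/n$. By \eqref{running}, $\tau_\eta(1)\le n^{-2}$ and
$\varphi_\eta(1)\ge-2/n$. On the other hand, the test function $u\equiv2/n$ gives
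\[
  b_\xi(1)\le\max_{0\le s\le1}\big(\xi(s)+2/n+ns\big)=1-1/n,
\]
while $b_\xi(2)\ge1$. Hence $1<\tau_\xi(1)\le2$ and
$\varphi_\xi(1)\le a_\xi(1)\le-n$. Scaling and reflection give such examples on
any finite time interval and on either side of $0$.

\paragraph{Neither $\varphi\mapsto\tau$ nor $\varphi\mapsto\xi$ is continuous
\cite[Theorem 4.7]{MM}.}
Let $\xi_n$ interpolate linearly between the points $(k/n^3,\,(-1)^kk/n)$ for
$0\le k\le2n$. On its time interval $[0,2/n^2]$ we have $|M^+-M^-|\le1/n$ and
$2\sqrt t\le3/n$. By \eqref{running}, $J_{\xi_n}\supset[-1,1]$ and
$|a_{\xi_n}+b_{\xi_n}|\le4/n$. So $\varphi_{\xi_n}$ converges uniformly on
$[-1,1]$ to $x\mapsto-x$, the welding of the zero driver. But
$\tau_{\xi_n}(-1)\le2/n^2$ does not tend to $1/4$. Also, by \eqref{running},
$\xi_n$ takes a value at most $-1+3/n$ by time $\tau_{\xi_n}(-1)$, so the drivers
do not tend uniformly to $0$.

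\begin{thebibliography}{9}

\bibitem{BMS} D.~Beliaev, V.~Margarint and A.~Shekhar,
\emph{Continuity of zero-hitting times of Bessel processes and welding
homeomorphisms of SLE$_\kappa$}, arXiv:2004.10262.

\bibitem{BN} N.~Berestycki and J.~R.~Norris,
\emph{Lectures on Schramm--Loewner Evolution}, lecture notes, 2023.

\bibitem{La} G.~F.~Lawler,
\emph{Conformally Invariant Processes in the Plane},
Math. Surveys Monogr. 114, Amer. Math. Soc., 2005.

\bibitem{Li} J.~R.~Lind,
\emph{A sharp condition for the Loewner equation to generate slits},
Ann. Acad. Sci. Fenn. Math. 30 (2005), 143--158.

\bibitem{MM} V.~Margarint and T.~Mesikepp,
\emph{Drivers, hitting times, and weldings in Loewner's equation},
arXiv:2212.08291.

\bibitem{MR} D.~E.~Marshall and S.~Rohde,
\emph{The Loewner differential equation and slit mappings},
J. Amer. Math. Soc. 18 (2005), 763--778.

\bibitem{Sc} S.~Schlei\ss inger,
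\emph{On driving functions generating quasislits in the chordal
Loewner--Kufarev equation}, arXiv:1411.4799.

\bibitem{TY} H.~Tran and Y.~Yuan,
\emph{A support theorem for SLE curves}, arXiv:1810.10843.

\bibitem{ZZ} H.~Zhang and M.~Zinsmeister,
\emph{Local analysis of Loewner equation}, arXiv:1804.03410.

\end{thebibliography}
\end{document}
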